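\documentclass{amsart}
\usepackage{amssymb, mathtools, enumitem, hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{MainTheorem}[subsection]{Main Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[subsection]{Remarks}
\newtheorem{Example}[subsection]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{C_{\infty}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\al}[1]{{}_{a}\ell_{#1}}

\title[Common zeroes of Drinfeld modular forms]{Common zeroes of Drinfeld modular forms of higher rank: A uniform theorem of Skolem--Mahler--Lech type}
\author{Claude}
\date{Autonomous unpublished manuscript}

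\begin{document}

\begin{abstract}
At each point of the Drinfeld space of rank \(r\), the indices \(k\) for which the para-Eisenstein series \(\alpha_k\) vanishes form a union of residue classes and at most \(r^{3r}\) further numbers. Residue classes occur only for complex multiplication by a constant field extension. In the absence of such multiplication, the division polynomials of a given Drinfeld module have boundedly many zero coefficients, and only finitely many of its Eisenstein series \(E_{q^k-1}\) vanish. We also show that the zero loci of all the coefficient forms \(\al{k}\) are smooth, which answers a question of Gekeler.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{} Let \(\phi^{\bo}\) be the Drinfeld \(\F_q[T]\)-module of rank \(r\geq 2\) attached to a point \(\bo\) of the Drinfeld space \(\Omega=\Omega^r\). Its exponential, its logarithm and its division polynomials
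\begin{equation}
 e=\sum_{k\geq 0}\alpha_k(\bo)\tau^k,\qquad e^{-1}=\sum_{k\geq 0}\beta_k(\bo)\tau^k,\qquad \phi^{\bo}_a=\sum_{0\leq k\leq r\deg a}\al{k}(\bo)\tau^k
\end{equation}
supply three families of modular forms of weight \(q^k-1\): the para-Eisenstein series \(\alpha_k\), the Eisenstein series \(E_{q^k-1}=-\beta_k\), and the coefficient forms \(\al{k}\). Gekeler has studied their zeroes in \cite{II}, \cite{III}, \cite{V}, \cite{VI}. The last of these papers completes the description of the image of each single zero locus in the Bruhat--Tits building. It ends by asking for the simultaneous zero sets of families of forms (\cite{VI} 9.5; see also \cite{III} 3.8).

We take up the basic question behind that problem: which of these forms can vanish at the same point? For the \(\alpha_k\) the answer is uniform. Outside one closed subvariety of dimension at most \(r/2-1\), no point of the moduli space lies on more than \(r^{3r}\) of their zero loci, whatever the value of \(q\).

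\subsection{} The earlier results known to us concern special sets of indices. The zero loci of the basic forms \(g_1,\dots,g_{r-1}\) meet transversally (\cite{II} Theorem 4.2). Any \(r\) consecutive \(\alpha_k\), or \(\beta_k\), have no common zero, and the common zeroes of \(r-1\) consecutive \(\beta_k\) have been located (\cite{III} Propositions 3.3 and 3.6). The zero locus of a single \(\alpha_k\) is smooth by \cite{V}. The introduction of \cite{V} records the same for \(\al{k}\) with \(k<r\), and asks whether it holds for all \(k\).

The building cannot settle the question for arbitrary sets of indices, since infinitely many of the complexes of \cite{VI} pass through a single vertex (see \ref{building}). Closed formulas for \(\alpha_k\) and \(\beta_k\) exist \cite{EP}, but they are sums of exponentially many terms, and the difficulty is to rule out cancellation.

\subsection{} We use the notation of \cite{VI}, and refer to \cite{Go} for the basic theory of Drinfeld modules. So \(\F=\F_q\) has characteristic \(p\), \(A=\F[T]\), \(K=\F(T)\), \(K_\infty=\F((T^{-1}))\), and \(\Ci\) is the completed algebraic closure of \(K_\infty\), with \(|T|=q\). The extension of \(\F\) of degree \(n\) is \(\F^{(n)}\), and \(\tau c=c^q\tau\). The module \(\phi^{\bo}\) belongs to the lattice \(\Lambda_{\bo}=\sum A\omega_i\), and
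\[
 \phi_T^{\bo}=T+g_1\tau+\dots+g_r\tau^r .
\]
The zero set of a form \(f\) is \(\Omega(f)\), its image in the building is \(\mathcal{BT}(f)\), and \(M^r=\GL(r,A)\backslash\Omega\) is the moduli variety. Put \([k]=T^{q^k}-T\) and \(\alpha_k=0\) for \(k<0\). We have \(\alpha_0=\beta_0=1\), and \(\phi_a=e\,a\,e^{-1}\) gives
\begin{align}
 [k]\,\alpha_k&=\sum_{1\leq i\leq r}g_i\,\alpha_{k-i}^{q^i},\label{rec}\\
 \al{k}&=\sum_{0\leq j\leq k}\alpha_{k-j}\,(a\beta_j)^{q^{k-j}}.\label{conv}
\end{align}
Further (\cite{II} 1.4),
\begin{equation}\label{eis}
 -\beta_k=E_{q^k-1}=\sum_{0\neq\lambda\in\Lambda_{\bo}}\lambda^{1-q^k}\qquad(k\geq1).
\end{equation}

\subsection{} The set
\[
 K_{\bo}=\{c\in \Ci\mid cK\Lambda_{\bo}\subset K\Lambda_{\bo}\}\cong\End(\phi^{\bo})\otimes_AK
\]
is a field whose degree over \(K\) divides \(r\). Define the divisor \(m=m(\bo)\) of \(r\) by requiring that \(\F^{(m)}\) be its field of constants. In particular, \(m=1\) whenever \(\End(\phi^{\bo})=A\).

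\begin{MainTheorem}
Let \(r\geq2\), \(\bo\in\Omega\) and \(m=m(\bo)\).
\begin{enumerate}[label=\(\mathrm{(\roman*)}\)]
 \item The set \(\{k\geq 1\mid\alpha_k(\bo)=0\}\) is the union of some non-zero residue classes modulo \(m\) and of at most \(r^{3r}\) further numbers. If \(m=1\), it therefore has at most \(r^{3r}\) elements.
 \item The points of \(M^r\) at which more than \(r^{3r}\) of the \(\alpha_k\) vanish form a Zariski closed set of dimension \(r_0-1\), where \(r_0\) is the largest proper divisor of \(r\).
 \item There is a natural number \(C=C(\bo)\) such that, for all \(0\neq a\in A\) and \(0\leq k\leq r\deg a-C\),
 \[
  \al{k}(\bo)=0\Longleftrightarrow\alpha_{k-j}(\bo)\beta_j(\bo)=0\text{ for }0\leq j\leq k .
 \]
 If \(m=1\), no division polynomial \(\phi_a^{\bo}\) has more than \(r^{3r}+C\) vanishing coefficients.
 \item The set \(\{k\geq1\mid E_{q^k-1}(\bo)=0\}\) is the union of some non-zero residue classes modulo \(m\) and of a finite set.
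 \item Let \(1\leq k\leq k'<r\deg a\). At each common zero of \(\al{k},\dots,\al{k'}\) in \(\Omega\), the differentials of these forms are linearly independent. In particular, \(\Omega(\al{k})\) is smooth. The same holds for \(\alpha_k,\dots,\alpha_{k'}\), for all \(1\leq k\leq k'\).
\end{enumerate}
\end{MainTheorem}

\begin{Remarks}
\begin{enumerate}[wide, label=(\roman*)]
 \item Item (i) is a counterpart of the Skolem--Mahler--Lech theorem together with Schmidt's bound \cite{Sch} for the number of zeroes of a non-degenerate linear recurrence in terms of its order. Neither these results nor Derksen's theorem in characteristic \(p\) \cite{De} apply to \eqref{rec}, which is non-linear and has varying coefficients.
 \item For \(r=2\) the optimal bound in (i) is \(1\) (Example \ref{rank2}). In general it is at least \((r-1)(r-2)/2\) (Example \ref{gaps}), so it can exceed the number \(r-1\) suggested by counting dimensions.
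 \item In contrast with (i), the bounds in (iii) and (iv) depend on \(\bo\).
\end{enumerate}
\end{Remarks}

\subsection{} The paper is organized as follows. In Section \ref{motive} we write \(\alpha_k\) as the value of a linear form on the fiber at \(t=T^{q^k}\) of Anderson's \(t\)-motive \cite{An}. Section \ref{criterion} contains the main new tool, Theorem \ref{key}: a subspace of the motive that descends through sufficiently many Frobenius steps, compared with its degree, comes from constant endomorphisms. The connection used there is the canonical connection on a Frobenius pull-back, a form of the Gauss--Manin connection of \cite{Ge}.

In Section \ref{para} we repeatedly split the equation \(\alpha_k=0\) along a basis of the ground field over its \(q\)-th powers. The idea of such a splitting is taken from \cite{De}. In our situation the degrees grow at each step, and Theorem \ref{key} is what stops the process in bounded time. This gives (i) and (ii). The same splitting yields a lower bound for the non-zero \(|\alpha_k|\), from which we derive (iii) in Section \ref{coeff}. Items (iv) and (v) are proved in Sections \ref{ortho} and \ref{smooth}. Section \ref{examples} contains examples and open questions.

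\section{The motive and its linear forms}\label{motive}

\subsection{}\label{reduction} Items (i), (iii) and (iv) concern a single Drinfeld module \(\phi\), with lattice \(\Lambda\). Passing to an isomorphic module multiplies each \(\alpha_k\), \(\beta_k\), \(\al{k}\) by a non-zero constant. So we may assume \(g_r=1\).

Let \(F\) be the algebraic closure of \(K(g_1,\dots,g_{r-1})\) in \(\Ci\). Our three families consist of polynomials over \(K\) in the \(g_i\), and all endomorphisms of \(\phi\) are defined over \(F\). Hence the assertions are not affected by a \(K\)-embedding of \(F\) into \(\Ci\). As \(K_\infty\) has infinite transcendence degree over \(K\), we may assume that \(L_0=K_\infty(g_1,\dots,g_{r-1})\) is finite over \(K_\infty\). These two assumptions remain in force through Section \ref{ortho}.

The zeroes of \(e\) are simple, so \(L=L_0(\Lambda)\) is finite and separable over \(L_0\). Write \(L=\F^{(h)}((z))\). Since \(K_{\bo}\subset L\), the number \(m\) divides \(h\). Let \(\partial=d/dz\), applied coefficientwise to polynomials in \(\tau\). Then
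\begin{equation}\label{nonzero}
 \partial\phi_T=\partial T+(\partial g_1)\tau+\dots+(\partial g_{r-1})\tau^{r-1}\neq0 .
\end{equation}
Indeed, otherwise \(L_0\) would lie in the closed subfield \(L^p\), contrary to the separability of \(L/L_0\).

\subsection{} Make \(R=\Ci\{\tau\}\) a \(\Ci[t]\)-module through \(t w=w\phi_T\). It is free with basis \(1,\tau,\dots,\tau^{r-1}\). The \textbf{degree} of an element of \(R\) means its degree in \(\tau\), so
\begin{equation}\label{degree}
 \deg\sum_{0\leq i<r}f_i(t)\tau^i=\max_i\,(r\deg_t f_i+i).
\end{equation}
Put \(V=R\otimes_{\Ci[t]}\Ci(t)\). Left multiplication by \(\tau\) extends to a bijection of \(V\). It is semilinear for the automorphism \(\sigma\) of \(\Ci(t)\) that fixes \(t\) and raises constants to the \(q\)-th power.

A \textbf{subspace} always means a \(\Ci(t)\)-subspace of \(V\). It is \textbf{\(L\)-rational} if it is spanned by elements of \(R_L=L\{\tau\}\). This property is preserved by \(\tau\) and by intersections, but in general not by \(\tau^{-1}\).

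For \(x\in\Ci\), let \(R_x\) be the localization of \(R\) at \(t=x\), and \(R(x)=R_x/(t-x)R_x\). As \(R/\tau R\cong\Ci[t]/(t-T)\),
\begin{equation}\label{local}
 \tau(R_x)=(\tau R)_{x^q}=R_{x^q}\qquad\text{if }x^q\neq T .
\end{equation}
The \textbf{fiber} \(W(x)\) of a subspace \(W\) is the image of \(W\cap R_x\) in \(R(x)\). It has the same dimension as \(W\). If \(x^q\neq T\), then \(\tau\) induces a semilinear bijection \(R(x)\to R(x^q)\) that carries \(W(x)\) onto \((\tau W)(x^q)\).

\subsection{} For \(k\geq0\) and \(w\in R\), let \(\epsilon_k(w)\) be the coefficient of \(\tau^k\) in the product \(we\). The form \(\epsilon_k\) is \(\Ci\)-linear, maps \(R_L\) to \(L\), and satisfies
\begin{equation}\label{eps}
 \epsilon_k(tw)=T^{q^k}\epsilon_k(w),\qquad \epsilon_{k+1}(\tau w)=\epsilon_{k}(w)^q,\qquad\epsilon_k(\tau^i)=\alpha_{k-i}^{q^i}.
\end{equation}
By the first rule, it extends to \(R_x\) for \(x=T^{q^k}\) and factors through \(R(x)\). Since \(\epsilon_k(\tau^k)=1\), it does not vanish on all of \(1,\tau,\dots,\tau^{r-1}\).

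\subsection{}\label{eigen} If \(c\Lambda\subset\Lambda\), then \(e\,c\,e^{-1}\in R\) is an endomorphism of \(\phi\). Let \(\langle c\rangle\) be right multiplication by it. This extends to an action \(c\mapsto\langle c\rangle\) of \(K_{\bo}\) on \(V\) by linear maps commuting with \(\tau\), where \(\langle T\rangle=t\). The action preserves \(R\otimes_{\F[t]}\F(t)\). All the \(\epsilon_k\) are defined on that module, and \(\epsilon_k(\langle c\rangle w)=c^{q^k}\epsilon_k(w)\).

The action of \(\F^{(m)}\) yields a decomposition
\[
 V=\bigoplus_{j\in\Z/m}V_j,\qquad V_j=\{w\mid\langle\zeta\rangle w=\zeta^{q^j}w\text{ for all }\zeta\in\F^{(m)}\},\qquad\tau V_j=V_{j+1}.
\]
We call a subspace \textbf{periodic} if it is a sum of some of the \(V_j\). For \(m=1\), only \(0\) and \(V\) are periodic.

The projections \(p_j\) onto the \(V_j\) are \(\Ci\)-linear combinations of the \(\langle\zeta\rangle\). Fix \(0\neq b\in\F[t]\) with \(b\,p_j(R)\subset R\) for all \(j\). Comparing eigenvalues gives \(\epsilon_k\circ p_j=0\) for \(j\not\equiv k \pmod m\), hence
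\begin{equation}\label{proj}
 \epsilon_k(p_kw)=\epsilon_k(w)\qquad(w\in R).
\end{equation}

The next lemma is standard; we include the short proof.

\begin{Lemma}\label{simple}
\(\mathrm{(i)}\) The only \(\tau\)-stable subspaces are \(0\) and \(V\).

\(\mathrm{(ii)}\) Each linear map \(f\colon V\to V\) commuting with \(\tau\) equals \(\langle c\rangle\) for some \(c\in K_{\bo}\).
\end{Lemma}

\begin{proof}
(i) A non-zero stable subspace meets \(R\) in a non-zero left ideal. Such an ideal has finite codimension over \(\Ci\), and so has rank \(r\).

(ii) Call \(x\) a pole if \(f(R_x)\not\subset R_x\). There are finitely many poles. By \eqref{local}, if \(x^q\neq T\), then \(x\) is a pole if and only if \(x^q\) is. Suppose a pole \(x\) were transcendental over \(\F\). The \(x^{q^n}\) with \(n\in\Z\) are distinct and at most one equals \(T\). So all those with \(n\geq0\), or all those with \(n\leq0\), would be poles, which is impossible.

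Therefore \(a(t)f\) preserves \(R\) for some \(0\neq a\in A\). Being left \(R\)-linear, it is right multiplication by an element of \(R\). That element commutes with \(\phi_T\), so it is an endomorphism of \(\phi\).
\end{proof}

\section{The periodicity criterion}\label{criterion}

By \eqref{nonzero}, the map
\[
 \vartheta\colon R(T)\longrightarrow R(T),\qquad w\longmapsto\epsilon_0(w)\,\partial\phi_T
\]
has rank one. So has the linear endomorphism \(\vartheta_i=\tau^i\vartheta\tau^{-i}\) of \(R(T^{q^i})\), for each \(i\geq0\).

\begin{Lemma}\label{residue}
If \(\tau^{-i-1}W\) is \(L\)-rational, then \(\vartheta_i\) stabilizes the fiber \(W(T^{q^i})\).
\end{Lemma}

\begin{proof}
Replacing \(W\) with \(\tau^{-i}W\), we may assume \(i=0\). Put \(V_L=R_L\otimes_{L[t]}L(t)\), and extend \(\partial\) to \(L(t)\) by \(\partial t=0\). For \(w\in R_L\) define
\[
 \nabla w=\partial w+\epsilon_0(w)\,(t-T)^{-1}\partial\phi_T\in V_L .
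\]
Here \(\epsilon_0(w)\) is the constant term of \(w\). As \(\partial\) kills \(q\)-th powers, \(\partial(w\phi_T)=(\partial w)\phi_T+\epsilon_0(w)\partial\phi_T\). Therefore
\[
 \nabla(tw)=t\,\partial w+\epsilon_0(w)\Big(1+\frac{T}{t-T}\Big)\partial\phi_T=t\,\nabla w .
\]
Hence \(\nabla(fw)=(\partial f)w+f\nabla w\) for \(f\in L[t]\), and \(\nabla\) extends to a connection on \(V_L\). It kills \(\tau R_L\).

By assumption, \(W\) is spanned by elements of \(\tau R_L\). Their \(L(t)\)-span is \(W\cap V_L\), which is thus stable under \(\nabla\). So for \(w\in W\cap R_L\), the element \((t-T)\nabla w\) lies in \(W\cap R_L\). Its class in \(R(T)\) is \(\vartheta(w)\). Finally, the classes of such \(w\) span \(W(T)\), because \(W\cap R_L\) is a direct summand of \(R_L\) of rank \(\dim W\).
\end{proof}

\begin{Theorem}\label{key}
Let the subspace \(W\) be spanned by elements of \(R\) of degree at most \(D\). Suppose that \(\tau^{-N}W\) is \(L\)-rational for some
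\[
 N>(r^2-1)(D+r^2-r).
\]
Then \(W\) is periodic.
\end{Theorem}

\begin{proof}
\begin{enumerate}[wide, label=(\roman*)]
\item We may assume \(0<s=\dim W<r\). For \(n\geq0\) consider the \(\Ci(t)\)-algebra
\[
 \mathcal E_n=\{f\in\End(V)\mid f(\tau^\nu W)\subset\tau^\nu W\text{ for }0\leq\nu\leq n\}.
\]
These algebras decrease, contain the scalars, and \(\dim\mathcal E_0\leq r^2-r+1\). Hence \(\mathcal E_n=\mathcal E_{n+1}\) for some \(n\leq r^2-r\). Fix this \(n\) and put \(\mathcal E=\mathcal E_n\). From \(\mathcal E_{n+1}=\mathcal E_0\cap\tau\mathcal E_n\tau^{-1}\) and a comparison of dimensions,
\begin{equation}\label{stable}
 \tau\mathcal E\tau^{-1}=\mathcal E .
\end{equation}

\item We claim that for each large \(i\), some element of \(\mathcal E\) is regular at \(t=T^{q^i}\) and has a value of rank one there.

For each \(\nu\leq n\), choose a basis \(w_1,\dots,w_s\) of \(\tau^\nu W\) consisting of elements of \(R\) of degree at most \(D+n\). Then \(\mathcal E\) is defined by the conditions
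\[
 f(w_l)\wedge w_1\wedge\dots\wedge w_s=0\qquad(1\leq l\leq s),
\]
taken for all \(\nu\). This is a linear system for the \(r^2\) matrix entries of \(f\). By \eqref{degree}, its coefficients are polynomials in \(t\) of degree at most \((s+1)(D+n)/r\leq D+n\). Its rank is less than \(r^2\). So a non-zero minor of maximal size has degree less than \(N\), and does not vanish at \(t=T^{q^i}\) for some \(i\) with \(0\leq i<N\).

For this \(i\) and each \(\nu\geq0\), the subspace \(\tau^{\nu-i-1}W\) is \(L\)-rational. By Lemma \ref{residue}, \(\vartheta_i\) solves the system specialized at \(t=T^{q^i}\). Since the minor is a unit there, Cramer's rule lifts \(\vartheta_i\) to some \(f\in\mathcal E\) that is regular at \(T^{q^i}\). By \eqref{stable} and \eqref{local}, \(\tau^jf\tau^{-j}\) lies in \(\mathcal E\) and has the value \(\vartheta_{i+j}\) at \(T^{q^{i+j}}\), for all \(j\geq0\). This proves the claim.

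\item Let \(\mathcal J\) be the radical of \(\mathcal E\). The proper subspace \(\mathcal JV\) is \(\tau\)-stable by \eqref{stable}, so \(\mathcal J=0\) by Lemma \ref{simple}(i). Thus \(V\) is a semisimple \(\mathcal E\)-module. Its isotypic components are permuted by \(\tau\), transitively by the same lemma. Write them as \(X_j=\tau^jX_0\), \(j\in\Z/m'\). They all have the same length \(\mu\).

In a suitable basis of \(V\), each element of \(\mathcal E\) is then block diagonal with \(\mu\) identical blocks. That basis is a basis of \(R_x\) for all but finitely many \(x\). At such \(x\), the value of a regular element of \(\mathcal E\) has rank divisible by \(\mu\). By (ii), \(\mu=1\). So the \(X_j\) are simple and pairwise non-isomorphic, and the submodule \(W\) is a sum of some of them.

\item Let \(\zeta\) generate \(\F^{(m')}\) over \(\F\). The map that acts on \(X_j\) as the scalar \(\zeta^{q^j}\) commutes with \(\tau\). By Lemma \ref{simple}(ii) it equals some \(\langle c\rangle\), and \(c^{q^{m'}}=c\) forces \(c\in\F^{(m)}\). Its eigenspaces \(X_j\) are therefore periodic, and so is \(W\). \qedhere
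\end{enumerate}
\end{proof}

\section{Vanishing of the para-Eisenstein series}\label{para}

\subsection{} Let \(w\in R_L\). Then \((t-T)w=w\phi_T-Tw\) has no constant term. As \(1,z,\dots,z^{q-1}\) is a basis of \(L\) over \(L^q\), there are unique \(w^{(\nu)}\in R_L\), the \textbf{components} of \(w\), with
\begin{equation}\label{split}
 (t-T)w=\sum_{0\leq\nu<q}z^\nu\,\tau w^{(\nu)},\qquad\deg w^{(\nu)}\leq\deg w+r-1 .
\end{equation}
Applying \(\epsilon_k\) with \(k\geq1\) gives \([k]\,\epsilon_k(w)=\sum_\nu z^\nu\epsilon_{k-1}(w^{(\nu)})^q\). The non-zero terms on the right have distinct absolute values, so none exceeds the left side. Taking \(q^k\)-th roots,
\begin{equation}\label{onestep}
 |\epsilon_{k-1}(w^{(\nu)})|^{1/q^{k-1}}\leq (q/|z|)\,|\epsilon_k(w)|^{1/q^k}.
\end{equation}
Put \(G_0=\{1\}\), and let \(G_{j+1}\) be the set of all components of elements of \(G_j\). The elements of \(G_j\) have degree at most \((r-1)j\). Since \(\epsilon_k(1)=\alpha_k\), iteration of \eqref{onestep} yields
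\begin{equation}\label{manysteps}
 |\epsilon_{k-j}(w)|^{1/q^{k-j}}\leq(q/|z|)^j\,|\alpha_k|^{1/q^k}\qquad(w\in G_j,\ k\geq j).
\end{equation}
Let \(W_j\) be the \(L\)-rational subspace spanned by \(G_j\). By \eqref{split},
\begin{equation}\label{chain}
 W_j\subset\tau W_{j+1}.
\end{equation}

\begin{Lemma}\label{time}
There is some \(j\leq r^{3r-2}\) such that \(W_j\) is periodic.
\end{Lemma}

\begin{proof}
Define \(j_1=0\) and \(j_{s+1}=j_s+N_s\), where \(N_s=(r^2-1)(r-1)(j_s+r)+1\). Then \(j_{s+1}+r\leq r^3(j_s+r)\), so \(j_r\leq r^{3r-2}\).

Suppose that \(W_{j_s}\) and \(W_{j_{s+1}}\) have equal dimension for some \(s<r\). By \eqref{chain}, \(\tau^{-N_s}W_{j_s}=W_{j_{s+1}}\), which is \(L\)-rational. Theorem \ref{key} with \(D=(r-1)j_s\) shows that \(W_{j_s}\) is periodic. If there is no such \(s\), the dimension grows \(r-1\) times, and \(W_{j_r}=V\).
\end{proof}

\subsection{} Fix such a \(j\), and put
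\[
 P=\{k\in\Z\mid p_k(1)=0\}.
\]
This is a union of residue classes modulo \(m\). By \eqref{proj}, \(\alpha_k=0\) for \(k\in P\). As \(\alpha_0=1\), the zero class does not occur in \(P\).

Choose a basis \(w_1,\dots,w_s\) of \(W_j\) inside \(G_j\), and a non-zero \((s\times s)\)-minor \(\delta\in L[t]\) of its coordinate matrix. By \eqref{degree} and Cramer's rule,
\begin{equation}\label{minor}
 \deg_t\delta\leq(r-1)j,\qquad\delta\cdot(W_j\cap R)\subset\sum_{l}\Ci[t]\,w_l .
\end{equation}
Let \(k\geq j\), \(k\notin P\), and \(n=k-j\). The periodic subspace \(\tau^jW_j\) contains \(1\) by \eqref{chain}, hence contains \(V_k\). So \(V_n\subset W_j\), and \(b\,p_n(\tau^i)\in W_j\cap R\), with \(b\) as in \ref{eigen}. Thus for \(0\leq i<r\)
\[
 \delta\, b\,p_n(\tau^i)=\sum_lc_{n,i,l}\,w_l,
\]
with polynomials \(c_{n,i,l}\in\Ci[t]\) that depend on \(n\) only modulo \(m\). Applying \(\epsilon_n\) and using \eqref{eps} and \eqref{proj}, we obtain
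\begin{equation}\label{basic}
 \delta(T^{q^n})\,b(T^{q^n})\,\epsilon_n(\tau^i)=\sum_lc_{n,i,l}(T^{q^n})\,\epsilon_n(w_l)\qquad(0\leq i<r).
\end{equation}

\begin{Theorem}\label{uniform}
We have \(\alpha_k=0\) for all \(k\in P\), and for at most \(r^{3r}\) other natural numbers \(k\).
\end{Theorem}

\begin{proof}
Let \(k\geq j\), \(k\notin P\) and \(\alpha_k=0\). By \eqref{manysteps}, the right side of \eqref{basic} vanishes for all \(i\). But \(b(T^{q^n})\neq0\), and \(\epsilon_n(\tau^i)\neq0\) for some \(i<r\). So \(T^{q^{k-j}}\) is a root of \(\delta\). By \eqref{minor} there are at most \((r-1)j\) such \(k\). Together with the \(k<j\), this gives at most \(rj\leq r^{3r}\) exceptions.
\end{proof}

In view of \ref{reduction}, this proves item (i) of the Main Theorem for every \(\bo\in\Omega\).

\begin{Corollary}
Item \(\mathrm{(ii)}\) of the Main Theorem holds.
\end{Corollary}

\begin{proof}
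By item (i), the inverse image in \(\Omega\) of the set in question is
\[
 \Sigma=\bigcup_{0<c<r}\ \bigcap_{k\equiv c\ (\mathrm{mod}\ r)}\Omega(\alpha_k).
\]
As the \(\alpha_k\) are isobaric polynomials in the \(g_i\), the set is Zariski closed. Put \(\ell=r/r_0\). The set contains the locus where \(g_i=0\) for all \(i\) not divisible by \(\ell\), and that locus has dimension \(r_0-1\).

Each \(\bo\in\Sigma\) has \(m>1\). Multiplication by a generator of \(\F^{(m)}\) on \(K\Lambda_{\bo}\) gives a matrix in \(\GL(r,K)\) with eigenvector \(\bo\) and with eigenspaces of dimension \(r/m\leq r_0\). So \(\Sigma\) is covered by countably many linear subvarieties of dimension at most \(r_0-1\). Baire's theorem, applied to a small polydisc in the smooth part of any component of \(\Sigma\), shows that \(\dim\Sigma\leq r_0-1\).
\end{proof}

\section{Vanishing of the coefficient forms}\label{coeff}

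We first show that the non-zero \(\alpha_k\) all have the same order of magnitude on the appropriate scale. Put
\[
 x_k=q^{k/r}\,|\alpha_k|^{1/q^k}.
\]

\begin{Proposition}\label{growth}
Under the assumptions of \ref{reduction}, the non-zero \(x_k\) are bounded above and below by positive constants.
\end{Proposition}

\begin{proof}
(i) Take the \(q^k\)-th root of the absolute value of each term of \eqref{rec} and multiply by \(q^{k/r-1}\). The left side gives \(x_k\), and the \(i\)-th term on the right gives \(|g_i|^{1/q^k}q^{i/r-1}x_{k-i}\). The factor in front of \(x_{k-i}\) equals \(1\) for \(i=r\), and is less than \(1\) for \(i<r\) and large \(k\). For large \(k\), therefore,
\[
 x_k\leq\max(x_{k-1},\dots,x_{k-r}),\qquad x_{k-r}\leq\max(x_k,\dots,x_{k-r+1}).
\]
So \(\max(x_k,\dots,x_{k-r+1})\) is eventually equal to a constant \(\xi\), which is positive as \(\epsilon_k\neq0\). This gives the upper bound.

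(ii) Let \(k\notin P\) be large, and take \(q^n\)-th roots of absolute values in \eqref{basic}. Only finitely many polynomials occur there, and \(|c(T^{q^n})|^{1/q^n}\) tends to \(q^{\deg c}\) for each \(0\neq c\in\Ci[t]\). Moreover \(|\epsilon_n(\tau^i)|^{1/q^n}=q^{-(n-i)/r}x_{n-i}\). With \eqref{manysteps} we get \(x_{n-i}\leq c_0x_k\) for \(0\leq i<r\), where \(c_0\) is independent of \(k\). Hence \(x_k\geq\xi/c_0\). Only finitely many non-zero \(x_k\) are not covered by this.
\end{proof}

\begin{Theorem}
Item \(\mathrm{(iii)}\) of the Main Theorem holds.
\end{Theorem}

\begin{proof}
(i) The implication from right to left follows from \eqref{conv}. For the converse, let \(k\) be such that some \(\alpha_{k-j}\beta_j\) is non-zero, and let \(j(k)\) be the least such \(j\).

The numbers \(j(k)\) are bounded. Indeed, if \(j=j(k_1)\) is defined, then \(\beta_j\neq0\) and \(k_1-j\notin P\). By Theorem \ref{uniform}, \(\alpha_{k-j}\neq0\), and so \(j(k)\leq j\), for all large \(k\equiv k_1\pmod m\). Let \(J\) be a bound.

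(ii) Let \(d=\deg a\), \(k\leq rd\), and \(Q=q^{d-k/r}\geq1\). The \(q^k\)-th root of the absolute value of the \(j\)-th term of \eqref{conv} is
\[
 \big(x_{k-j}\,q^{j/r}|\beta_j|\big)^{1/q^j}\cdot Q^{1/q^j}.
\]
By \eqref{eis}, \(|\beta_j|^{1/q^j}\) is bounded. So by Proposition \ref{growth}, the first factor is at most some \(c_1\) for all \(k\) and \(j\). For \(j=j(k)\leq J\), it is at least some \(c_2>0\). Both constants depend only on \(\phi\). Hence the term with \(j=j(k)\) strictly dominates all the others as soon as
\[
 Q^{(q-1)/q^{J+1}}>c_1/c_2 .
\]
This holds if \(rd-k\geq C\) for a suitable \(C\), and then \(\al{k}\neq0\).

(iii) In that range, \(\al{k}=0\) thus implies \(\alpha_k=0\). Theorem \ref{uniform} gives the last assertion.
\end{proof}

\section{Vanishing of the Eisenstein series}\label{ortho}

Recall that \(L=\F^{(h)}((z))\). We first obtain periodicity modulo \(h\), and then use Theorem \ref{key} to reduce the modulus to \(m\).

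\begin{Lemma}\label{modh}
If \(\beta_k=0\) for infinitely many \(k\) in a class modulo \(h\), then \(\beta_k=0\) for all \(k\geq1\) in that class.
\end{Lemma}

\begin{proof}
For \(0\neq\lambda\in\Lambda\) write \(\lambda^{-1}=\sum_{n\geq n_0}c_n(\lambda)z^n\), with \(c_n(\lambda)\in\F^{(h)}\) and \(n_0\) independent of \(\lambda\). Then \(c_n(\lambda)=0\) unless \(|\lambda|\leq|z|^{-n}\). So the inner sums in
\[
 F_k(x)=\sum_{n\geq n_0}\Big(\sum_{\lambda}c_n(\lambda)^{q^k}\lambda\Big)x^n
\]
are finite, and the series converges for \(0<|x|<|z|\). It depends only on \(k\) modulo \(h\), and \(-\beta_k=F_k(z^{q^k})\) by \eqref{eis}. If the zeroes of \(F_k\) accumulate at \(0\), then \(F_k=0\).
\end{proof}

\subsection{} For \(k\geq0\), let \(\eta_k\colon V\to\Ci(t)\) be the coefficient of \(\tau^k\) with respect to the basis \(\tau^k,\dots,\tau^{k+r-1}\). Then \(\eta_{k+n}\circ\tau^k=\sigma^k\circ\eta_n\). Let \(S=(\tau R)_T\) be the localization of \(\tau R\) at \(t=T\). By \eqref{local}, \(\tau^k,\dots,\tau^{k+r-1}\) is a basis of \(S\) for each \(k\geq1\). In particular, \(\eta_k(w)\) is regular at \(t=T\) for \(w\in S\).

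Put \(\gamma=(t-T)\cdot1=\phi_T-T\in S\). We claim that
\begin{equation}\label{betaform}
 \eta_k(\gamma)|_{t=T}=-[k]\,\beta_k\qquad(k\geq1).
\end{equation}
To see this, let \(B=\sum_{j<k}\beta_j\tau^j\). Since \(e^{-1}\phi_T=Te^{-1}\), the element \((t-T)B=B\phi_T-TB\) is a \(\Ci\)-linear combination of \(\tau^k,\dots,\tau^{k+r-1}\), in which \(\tau^k\) has the coefficient \(-[k]\beta_k\). It differs from \(\gamma\) by \((t-T)(B-1)\in(t-T)S\), which proves the claim.

\begin{Theorem}
Item \(\mathrm{(iv)}\) of the Main Theorem holds.
\end{Theorem}

\begin{proof}
(i) Put \(X_n=\bigcap_{0\leq\nu\leq n}\ker\eta_{\nu h}\). Then \(X_{n+1}=X_0\cap\tau^hX_n\) and \(\dim X_0=r-1\). So the sequence is constant from \(n=r-1\) on, and \(X=X_{r-1}\) satisfies \(\tau^hX=X\). As \(X\) is \(L\)-rational, so is \(\tau^{-N}X=X\) for all multiples \(N\) of \(h\). By Theorem \ref{key}, \(X\) is periodic. Hence \(\tau^mX=X\).

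(ii) Let \(Y=(\eta_{\nu h}(\tau^i))_{0\leq\nu,i<r}\). In the basis \(\tau^k,\dots,\tau^{k+r-1}\), the forms \(\eta_{k+\nu h}\) with \(0\leq\nu<r\) have the matrix \(\sigma^kY\), and their common kernel is \(\tau^kX\). For large \(k\), the matrix \(Y\) is regular at \(t=T^{1/q^k}\) and has its generic rank there. The same then holds for \(\sigma^kY\) at \(t=T\).

(iii) Suppose that a class modulo \(m\) contains infinitely many \(k\) with \(\beta_k=0\). By Lemma \ref{modh}, it contains arbitrarily large \(k\) with \(\beta_{k+\nu h}=0\) for all \(\nu\geq0\). Fix one to which (ii) applies. By \eqref{betaform}, the class of \(\gamma\) in \(S/(t-T)S\) is killed by the value of \(\sigma^kY\) at \(T\). By (ii) it lifts to the kernel of \(\sigma^kY\). So there is
\[
 \gamma'\in\tau^kX\quad\text{with}\quad\gamma'-\gamma\in(t-T)S .
\]
For each \(k'\geq1\) with \(k'\equiv k\pmod m\), we have \(\tau^kX=\tau^{k'}X\subset\ker\eta_{k'}\). Now \eqref{betaform} gives \(\beta_{k'}=0\).

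(iv) It remains to exclude \(k\equiv0\pmod m\). In that case \(y=(t-T)^{-1}\gamma'\) lies in \(X\subset\ker\eta_0\). But \(y\in1+S\), so \(\eta_0(y)|_{t=T}=\epsilon_0(y)=1\), a contradiction.
\end{proof}

\section{Smoothness and transversality}\label{smooth}

This section is independent of the preceding ones, and we drop the assumptions of \ref{reduction}.

\subsection{}\label{coordinates} The \(g_1,\dots,g_r\) are local coordinates on the cone \(\Omega^*\subset\Ci^r\) over \(\Omega\). Indeed, a tangent vector killed by all the \(dg_i\) is killed by all the \(d\alpha_k\), and then by all the \(d\omega_i\), as one sees by differentiating \(e(\omega_i)=0\). Our forms are homogeneous on \(\Omega^*\). So for item (v) it suffices to show that their Jacobian matrix with respect to the \(g_i\) has full rank at each common zero.

\subsection{} For a non-zero polynomial or entire series \(\psi=\sum\psi_l\tau^l\) and \(\rho>0\), put \(\|\psi\|_\rho=\max_l|\psi_l|\rho^{q^l}\). Let \(n^-_\rho(\psi)\) and \(n^+_\rho(\psi)\) be the least and the greatest index at which the maximum is attained. If both equal \(j\), we say that \(j\) \textbf{dominates} in \(\psi\) at \(\rho\). We use the following standard properties of Newton polygons. With \(\rho_1=\|\chi\|_\rho\),
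\begin{equation}\label{newton}
 \|\psi\chi\|_\rho=\|\psi\|_{\rho_1},\qquad n^\pm_\rho(\psi\chi)=n^\pm_{\rho_1}(\psi)+n^\pm_\rho(\chi).
\end{equation}
If \(\rho<\rho'\), then \(n^+_\rho(\psi)\leq n^-_{\rho'}(\psi)\). The index \(n_\rho^+(\psi)\) dominates at radii slightly larger than \(\rho\), and \(n^-_\rho(\psi)\) at radii slightly smaller.

\begin{Theorem}
Item \(\mathrm{(v)}\) of the Main Theorem holds.
\end{Theorem}

\begin{proof}
\begin{enumerate}[wide, label=(\roman*)]
\item Let \(d=\deg a\). Replace \(g_i\) with \(g_i+\varepsilon\), where \(\varepsilon^2=0\). As \(\phi_T\varepsilon=T\varepsilon\), the power \(\phi_T^n\) changes by \(\varepsilon\sum_{\nu<n}T^{n-1-\nu}\tau^i\phi_T^\nu\). Hence
\begin{equation}\label{jacobian}
 \Psi_i:=\frac{\partial\phi_a}{\partial g_i}=\sum_{0\leq\nu<d}b_\nu\,\tau^i\phi_T^\nu,\qquad b_\nu\in A,\quad\deg b_\nu=d-1-\nu .
\end{equation}
For each \(\rho\) we have \(\|\phi_T^{\nu+1}\|_\rho\geq q\|\phi_T^\nu\|_\rho\). This gives \(n^\pm_\rho(\phi_a)=n^\pm_\rho(\phi_T^d)\). With \(\chi=\phi_T^{d-1}\), it also gives
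\[
 \|b_\nu\tau^i\phi_T^\nu\|_\rho\leq q^{(d-1-\nu)(1-q^i)}\,\|\tau^i\chi\|_\rho .
\]
Since \(i\geq1\), the term \(b_{d-1}\tau^i\chi\) has strictly larger norm than all the others in \eqref{jacobian}.

\item Suppose that \(\al{k},\dots,\al{k'}\) vanish. One segment of the Newton polygon of \(\phi_a\) passes over this gap, so there is \(\rho\) with \(n^-_\rho(\phi_a)<k\) and \(k'<n_\rho^+(\phi_a)\). Put \(j=n^+_\rho(\chi)\).

We apply \eqref{newton} to two factorizations. From \(\phi_T^d=\phi_T\chi\) we get \(n_\rho^+(\phi_a)\leq r+j\). From \(\phi_T^d=\chi\phi_T\) and \(\|\phi_T\|_\rho>\rho\) we get \(n^-_\rho(\phi_a)\geq j\). Therefore
\begin{equation}\label{window}
 j<k\leq k'<j+r .
\end{equation}

\item Choose \(\rho'\) at which \(j\) dominates in \(\chi\). By (i), \(i+j\) dominates in \(\Psi_i\) at \(\rho'\). Consider the square matrix
\[
 \big(\partial\,\al{l}/\partial g_i\big),\qquad k\leq l\leq k',\quad k-j\leq i\leq k'-j,
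\]
whose column indices lie between \(1\) and \(r\) by \eqref{window}. If the absolute values in row \(l\) are weighted by \((\rho')^{q^l}\), the diagonal entry of each column is strictly the largest. So the diagonal term strictly dominates in the expansion of the determinant, which is therefore non-zero. In view of \ref{coordinates}, this settles the coefficient forms.

\item By \eqref{rec}, \([l]\,\partial\alpha_l/\partial g_i\) is the coefficient of \(\tau^l\) in \(\tau^ie\). If \(\alpha_k,\dots,\alpha_{k'}\) vanish, choose \(\rho\) with \(j:=n_\rho^-(e)<k\) and \(k'<n^+_\rho(e)\). Then
\[
 n^+_\rho(e)\leq n^-_{q\rho}(e)=n^-_\rho(eT)=n^-_\rho(\phi_Te)\leq r+j .
\]
So \eqref{window} holds again, and the argument of (iii) applies with \(e\) and \(\tau^ie\) in place of \(\chi\) and \(\Psi_i\). \qedhere
\end{enumerate}
\end{proof}

\section{Examples and concluding remarks}\label{examples}

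All parts of the Main Theorem are now proved. The following examples show how far its statements can be improved.

\begin{Example}[\(r=2\)]\label{rank2}
Let \(\phi_T=T+g\tau+\tau^2\). If \(g=0\), then \(\alpha_k\) vanishes precisely for odd \(k\). If \(g\neq0\), then \emph{at most one \(\alpha_k\) vanishes}.

Indeed, suppose \(\alpha_k=0\). Then \(k\geq2\), \(\alpha_{k-1}\neq0\), and \(g\alpha_{k-1}^q+\alpha_{k-2}^{q^2}=0\). So \(g=u^q\), where \(u=-\alpha_{k-2}^q/\alpha_{k-1}\) lies in \(F=K(g)\). By \eqref{rec}, \([k-1]\alpha_{k-1}\in F^q\), and hence \([k-1]/u\in F^q\). If also \(\alpha_l=0\), it follows that \([l-1]/[k-1]\in F^q\).

Now \(g\) is a simple root of the polynomial \(\alpha_k\), whose derivative is \(\alpha_{k-1}^q/[k]\). So \(F/K\) is separable, and \(d/dT\) extends to \(F\). It maps \([l-1]/[k-1]\) to \(([l-1]-[k-1])/[k-1]^2\). This must vanish, and so \(l=k\).
\end{Example}

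\begin{Example}[a lower bound]\label{gaps}
Let \(\phi_T=T+g\tau^{r-1}+\tau^r\) with \(g\) transcendental over \(K\). In
\[
 [k]\alpha_k=g\,\alpha_{k-r+1}^{q^{r-1}}+\alpha_{k-r}^{q^r},
\]
the exponents of \(g\) in the two terms are congruent to \(1\) and \(0\) modulo \(q\), so the terms cannot cancel. Hence \(\alpha_k\neq0\) if and only if \(k\) lies in the monoid generated by \(r-1\) and \(r\). Exactly \((r-1)(r-2)/2\) of the \(\alpha_k\) vanish.
\end{Example}

\begin{Example}[the role of isogenies]
Divide the module with \(\phi_T=T+\tau^r\) by a line in its \(T\)-torsion. The isogeny has the form \(\tau-c\) with \(c\neq0\), and the quotient has the exponential \((\tau-c)\,e\,(-c)^{-1}\). Its \(k\)-th coefficient is non-zero precisely for \(k\equiv0,1\pmod r\). For \(r\geq3\), whole residue classes of the \(\alpha_k\) thus vanish at a point with automorphism group \(\F^*\). This is why \(m(\bo)\) must be defined through \(\End(\phi^{\bo})\otimes K\).
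\end{Example}

\begin{Example}[the constant \(C\)]
For \(\phi_T=T+\tau+\tau^2\) and \(a=T^d\), we have \(\al{2d-1}=d\), which vanishes whenever \(p\mid d\). By Example \ref{rank2}, the restriction on \(k\) in item (iii) cannot be dropped.

Nor can \(C\) be independent of \(\bo\). For \(r=2\) and any \(a\) of degree at least \(2\), the form \(\al{2}\) has a zero (\cite{VI} 4.3), whereas \(\alpha_2\) and \(\alpha_1\beta_1=-\alpha_1^2\) have no common zero.
\end{Example}

\subsection{}\label{building} The vertex \((1,0,\dots,0)\) belongs to \(\mathcal{BT}(\alpha_k)\) for every \(k\) divisible by \(r\) (\cite{VI} 4.3, \cite{V} Proposition 2.11). Yet by item (i), any \(r^{3r}+1\) of these forms have no common zero in \(\Omega\). So the intersections of the complexes can be much larger than the images of the simultaneous zero sets.

\subsection{} Three questions remain open.
\begin{itemize}
 \item Can \(r^{3r}\) be replaced with a polynomial in \(r\), as Example \ref{gaps} would allow?
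 \item For \(m(\bo)=1\), are the numbers of vanishing \(E_{q^k-1}(\bo)\) and of vanishing coefficients of \(\phi_a^{\bo}\) bounded in terms of \(r\) alone? Our uniform argument uses that \(\alpha_k\) comes from the fiber at \(t=T^{q^k}\), and does not carry over to these forms.
 \item How is the \(\ell\)-adic cohomology of the zero loci related to the complexes (\cite{VI} 9.5)? Apart from the smoothness in item (v), we have not addressed this.
\end{itemize}

\end{document}
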